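# Sharp truncation errors for spin-adapted representations of the Heisenberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The antiferromagnetic Heisenberg chain has a local qubit encoding in a total-spin eigenbasis once the intermediate spins are cut off at a value $S$. The accuracy of this truncation has so far been assessed numerically. We determine it asymptotically, with matching upper and lower bounds. The error in the ground-state energy per site is $e^{-(2\pi+o(1))S}$, both for the variational height truncation and for the sparser band truncation used in quantum circuits. For $N$ spins there are three distinct thresholds. The total energy error vanishes above $S=\ln N/(2\pi)$, the truncated subspace captures the exact ground state above $\ln N/(\sqrt2\,\pi)$, and the height-truncated ground state converges to the exact one above $\ln N/\pi$. Each statement fails below its threshold. The proof expresses the truncation errors as probabilities in a model of nested loops.

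## I. Introduction

The $SU(2)$ symmetry of the Heisenberg model can be built into a simulation by coupling the spins one after another. Basis states are then paths that record the total spin of each initial segment of the chain. Such bases underlie the symmetric group approach [1] and non-Abelian density matrix renormalization [2]. Vieijra *et al.* [3] observed that paths with large intermediate spins carry little weight in the antiferromagnetic ground state and can be discarded.

Gandon, Baiardi, Rossmannek, Dobrautz and Tavernelli [4] turned this observation into a framework for quantum computing. They derived local qubit Hamiltonians for cutoffs $S\le2$ and found rapid convergence on a chain of 16 sites. Later work has provided circuits for spin-adapted basis changes and state preparation in chemistry [5, 6]. Truncation errors have also been bounded for bosonic and gauge fields [7, 8]. To our knowledge, however, no convergence rate has been proved for the hierarchy of Ref. [4], and the required growth of the cutoff with the chain length has remained open. The chain is critical, and the truncated variable is a collective spin with no confining potential.

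In this work we obtain the exact exponential rate of convergence and the exact leading order of the required cutoff. We start from Pasquier's loop expansion of height models [9] and the random-cluster representation of Aizenman and Nachtergaele [10, 11]. The two main external inputs are the crossing estimates of Duminil-Copin, Li and Manolescu [12] and the Gaussian limit of the six-vertex model proved by Duminil-Copin, Kozlowski, Lammers and Manolescu [13]. The latter has already been used to study spin correlations [14] and random-cluster exponents [15].

Our strategy also draws on the theory of random surfaces. Confinement between two walls was studied in Ref. [16] and, for integer heights, in Ref. [17]. Branching constructions of high points are familiar from the Gaussian free field [18], and the continuum counterpart of our nesting estimate appears in Ref. [19].

Section II defines the truncated Hamiltonians and states the results. Section III introduces the loop representation, and Sec. IV derives the statistics of nested loops. Sections V and VI apply them to the height and band truncations. Two supporting estimates are proved in the appendices.

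## II. Heisenberg Hamiltonian and truncated spin-adapted bases

### A. Height encoding

We consider an open chain with an even number $N$ of spins $1/2$, in the singlet sector:

$$
H=\sum_{k=1}^{N-1}\mathbf s_k\cdot\mathbf s_{k+1}=\frac{N-1}{4}-\frac V2,\qquad V=\sum_{k=1}^{N-1}e_k . \tag{1}
$$

Here $1-e_k$ exchanges spins $k$ and $k+1$. Let the *height* $h_k$ be twice the total spin of the first $k$ sites. The basis states are paths with $h_0=h_N=0$, $h_k\ge0$ and $|h_{k+1}-h_k|=1$.

We multiply each basis state of Ref. [4] by $(-1)^{\sum_k\lfloor h_k/2\rfloor}$. The operator $e_k$ changes only $h_k$, and its matrix elements become

$$
\langle h'|e_k|h\rangle=\delta_{h_{k-1},h_{k+1}}\,\frac{\sqrt{(h_k+1)(h'_k+1)}}{h_{k-1}+1}. \tag{2}
$$

The lowest path, $0,1,0,\dots,1,0$, is the product of singlet pairs $|SP\rangle$.

### B. Height and band truncation

Write $L=2S$, and let $\Pi_L$ project on the paths with all $h_k\le L$. The *height-truncated* Hamiltonian is $H_L=\Pi_LH\Pi_L$, acting on the range of $\Pi_L$. The *band-truncated* Hamiltonian of Ref. [4] also drops the diagonal element $1/(L+1)$ of the exchange operators in the top band:

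$$
\tilde H_L=H_L-\frac1{2(L+1)}\sum_kQ_k , \tag{3}
$$

where $Q_k$ projects on $(h_{k-1},h_k,h_{k+1})=(L,L-1,L)$.

Every path can be lowered to $|SP\rangle$ by turning peaks into valleys. By the Perron–Frobenius theorem, $H$, $H_L$ and $\tilde H_L$ therefore have unique normalized positive ground states $\psi$, $\psi_L$ and $\tilde\psi_L$. We denote their energies by $E$, $E_L$ and $\tilde E_L$.

### C. Convergence of the hierarchy

We measure the loss of weight and the energy error by

$$
\mathcal E_1=-\ln\|\Pi_L\psi\|^2,\qquad \mathcal E_2=E_L-E .
$$

Thus $e^{-\mathcal E_1}$ is the largest squared overlap with $\psi$ that any state of the truncated subspace can reach.

**Theorem 1.** *Let $N,S\to\infty$ with $S=O(\ln N)$. For $d=1,2$,*

$$
\mathcal E_d=N\exp\left[-(1+o(1))\max\left\{\sqrt{2d}\,\pi S,\ \frac{2\pi^2S^2}{\ln N}\right\}\right]. \tag{4}
$$

*The formula for $d=2$ also holds for $\tilde E_L-E$, which in particular is eventually positive.*

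The length $N$ may grow arbitrarily fast compared with $S$. The energy error per site in the thermodynamic limit is therefore $e^{-(2\pi+o(1))S}$.

**Theorem 2.** *Let $N\to\infty$ with $S/\ln N\to\nu\in(0,\infty)$.*

1. *The errors $E_L-E$ and $\tilde E_L-E$ tend to $0$ if $\nu>1/(2\pi)$, and to $\infty$ if $\nu<1/(2\pi)$.*
2. *The weight $\|\Pi_L\psi\|^2$ tends to $1$ if $\nu>1/(\sqrt2\,\pi)$, and to $0$ if $\nu<1/(\sqrt2\,\pi)$.*
3. *If $\nu>1/\pi$, then $1-|\langle\psi|\psi_L\rangle|^2\le N^{2-2\pi^2\nu^2+o(1)}\to0$, and the same bound holds for $\tilde\psi_L$. If $\nu<1/\pi$, then $\langle\psi|\psi_L\rangle\to0$.*

Parts 1 and 2 follow directly from Eq. (4). Part 3 is proved in Secs. V C and VI.

## III. Loop representation of spin paths

### A. Expansion in imaginary time

Draw the world line of spin $j$ at position $j-\frac12$. The height $h_k$ occupies the *column* centered at $k$. We color even columns black and odd columns white.

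In the time-ordered expansion of $\langle SP|e^{2TV}|SP\rangle$, represent a factor $e_k$ at time $t\in[-T,T]$ by a *rung* at $(k,t)$. A rung reconnects the two adjacent world lines into two U-turns. It cuts column $k$ and joins columns $k\pm1$. The singlet pairs close the world lines at $t=\pm T$.

The result is a family of disjoint loops that separate black and white *clusters*. By Eq. (2), the height is constant on each cluster and changes by one across each loop. It vanishes on the outer cluster.

Equation (2) assigns a factor $\sqrt{h+1}$ to each end of a column segment, and a factor $(h+1)^{-1}$ to each rung that joins two segments. The ends at $\pm T$ affect only an overall constant. A cluster with $v$ segments and $b$ joining rungs thus has weight $(h+1)^{v-b}$. For an inner cluster, $v-b$ is one minus the number of holes. The total weight is therefore proportional to

$$
\prod_{\text{loops}}\frac{h_{\rm in}+1}{h_{\rm out}+1},
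$$

as in Ref. [9]. Summing over heights from the innermost loops outward gives a factor $2$ per loop.

After normalization we obtain a probability measure $\mathbb P_{N,T}$. The rungs form a Poisson process of rate one, reweighted by $2^{\#\text{loops}}$. Given the loops, heights are generated inward, with independent randomness for each loop, by the rule

$$
\Pr(h\to h\pm1)=\frac{h+1\pm1}{2(h+1)} . \tag{5}
$$

Restricting the heights to $h\le L$ during a time interval replaces $H$ by $H_L$ there. Since $\psi$ and $\psi_L$ overlap with $|SP\rangle$,

$$
\mathcal E_2=-\lim_{T\to\infty}\frac1{4T}\ln\mathbb P_{N,T}(h\le L\text{ everywhere}), \tag{6}
$$

$$
\begin{aligned}
\lim_{T\to\infty}\mathbb P_{N,T}(h\le L\text{ for }|t|\le t_0)
&=\langle\psi|\Pi_Le^{-4t_0(H_L-E)}\Pi_L|\psi\rangle\\
&\ge|\langle\psi|\psi_L\rangle|^2e^{-4t_0\mathcal E_2}.
\end{aligned} \tag{7}
$$

At $t_0=0$ the limit in Eq. (7) equals $e^{-\mathcal E_1}$. The index $d$ of $\mathcal E_d$ is thus the dimension of the set on which the cutoff is imposed.

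### B. Crossing estimates

A *domain* $D$ is the interior of a curve that can occur as a loop. Its color is that of its boundary cluster, which lines the curve from inside. We write $\mathbb P_D$ for the law inside $D$ given that $\partial D$ is a loop, and do not count $\partial D$ among the loops in $D$. The measure $\mathbb P_{N,T}$ is that of a black domain.

In a black domain, the white clusters follow the self-dual continuous-time random-cluster measure with $q=4$ and free boundary conditions [10, 11]. The same holds with the colors exchanged. We use the standard FKG inequality, monotonicity in the domain and boundary conditions, and the Markov property [11, 20]. In particular, when loops are revealed from the outside, their unexplored interiors are independent and carry the corresponding domain measures.

Let $B_r(x)=x+(-r,r)^2$ and $B_r=B_r(0)$. Throughout, the scales $r,\xi$ and the ratios $K,M$ are powers of two, and $r$ exceeds an absolute constant. Positive constants $c,C$ may change from line to line.

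We use the following result of Ref. [12, Theorem 1.5 and Sec. 5]. Its last assertion is obtained by joining four rectangle crossings with the FKG inequality.

> The model has a unique full-plane limit $\mathbb P$, in which all clusters are bounded. Given any configuration outside the annulus $B_{2r}\setminus\overline B_r$, the annulus contains a circuit of a prescribed color around $B_r$ with probability at least $c$, uniformly in $r$.

By uniqueness, $\mathbb P$ is translation invariant, with odd shifts exchanging the colors. Three circuits of alternating colors give a first consequence.

**(A)** *Given any configuration outside $B_{8r}$, with probability at least $c$ this box contains a loop that surrounds $B_r$ and bounds a domain of prescribed color.*

Let $X(r,R)$ count the loops that meet $B_r$ and are not contained in $B_R$.

**(B)** *For every $z\ge1$ there are $K,C$ such that $\mathbb E_D\,z^{X(r,Kr)}\le C$ for all $r$ and $D$. The same holds under $\mathbb P$.*

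To prove (B), let $\delta$ bound the $\mathbb P$-probability that a given color connects $B_{2r}$ to the outside of $B_{Kr/2}$. The circuit estimate allows us to take $\delta\to0$ as $K\to\infty$.

Reveal the clusters of that color that meet $B_{2r}$ one at a time. If the boundary cluster has that color, reveal it first. The remaining region always has free boundary conditions for this color, so it is dominated by $\mathbb P$. More than $j$ of these clusters therefore cross with probability at most $\delta^j$.

Every loop counted by $X(r,Kr)$ is the outer boundary of a distinct crossing cluster. Choosing $z^2\delta<1$ and applying the Cauchy–Schwarz inequality to the two colors proves (B).

### C. Comparison of domains

For $x\in D$, let $D_1\supset D_2\supset\cdots$ be the interiors of the successive loops around $x$. We set $D_j=\varnothing$ when the loops run out.

**(C)** *If $D\subset D'$ have the same color, the two sequences can be coupled so that $D_j\subset D'_j$ for every $j$.*

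Suppose both domains are black. By monotonicity, couple them so that each white cluster of $D$ lies in a white cluster of $D'$. The set $D_1$ is a white cluster with its holes filled. It lies in a filled white cluster of $D'$ that contains $x$, and hence in $D'_1$. The Markov property lets us repeat the argument in $D_1\subset D'_1$ with the colors exchanged.

## IV. Statistics of nested loops

### A. Loops in an annulus

Let $Y(r,R)$ count the loops in $B_R$ that surround $B_r$. For real $\lambda$, write

$$
z=\cosh\lambda,\qquad \Lambda(\lambda)=\frac{\lambda^2}{2\pi^2}.
$$

We first show that

$$
\lim_{M\to\infty}\ \limsup_{r\to\infty}\left|\frac{\ln\mathbb E\,z^{Y(r,Mr)}}{\ln M}-\Lambda(\lambda)\right|=0 . \tag{8}
$$

Let $\mu_r$ be the uniform probability measure on $\{r,\dots,2r-1\}\times\{0\}$, and define

$$
G_\lambda(r,R)=\prod_{\text{loops }\gamma}\cosh\big[\lambda\,(\mu_r-\mu_R)(\operatorname{int}\gamma)\big].
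$$

Its expectation is an exponential moment of a smoothed block magnetization. Appendix A deduces from Ref. [13] that

$$
\lim_{r\to\infty}\mathbb E\,G_\lambda(r,Mr)=e^{\Lambda(\lambda)[\ln M+O(1)]}, \tag{9}
$$

with $O(1)$ uniform in $M\ge2$. All factors of $G_\lambda$ are at least one, so $z^{Y(2r,R)}\le G_\lambda(r,R)$. This gives the upper bound in Eq. (8).

For the lower bound, take $R\ge2Kr$. Every factor of $G_\lambda(r,R)$ is at most $z$, and each loop falls in at least one of three cases.

- It avoids $B_{2r}$ and lies in $B_R$. Then it is counted by $Y(2r,R)$, or its factor is one.
- It meets $B_{2r}$. Then it is counted by $X(2r,2Kr)$, or it lies in $B_{2Kr}$ and contributes the same factor to $G_\lambda(r,2Kr)$.
- It is not contained in $B_R$. Then it is counted by $X(R/K,R)$, or it avoids $B_{R/K}$ and contributes the same factor to $G_\lambda(R/2K,R)$.

Consequently,

$$
G_\lambda(r,R)\le z^{Y(2r,R)}\,z^{X(2r,2Kr)}\,z^{X(R/K,R)}\,G_\lambda(r,2Kr)\,G_\lambda(R/2K,R). \tag{10}
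$$

Apply Hölder's inequality with exponent $a>1$ on the first factor and $4a/(a-1)$ on the others. Recall that $(\cosh x)^b\le\cosh(bx)$ for $b\ge1$. For a large fixed $K$, property (B) and Eq. (9) bound the last four norms independently of $M=R/r$ as $r\to\infty$. Hence

$$
\liminf_{r\to\infty}\mathbb E\,(\cosh a\lambda)^{Y(2r,Mr)}\ge cM^{a\Lambda(\lambda)} .
$$

Replacing $\lambda$ by $\lambda/a$, then letting $M\to\infty$ and $a\downarrow1$, completes the proof of Eq. (8).

### B. Probability of a large intermediate spin

Let the *depth* $n(x)$ be the number of loops in $D$ around $x$. For every $\lambda$ and $\epsilon>0$ we claim that

$$
\mathbb E_D\,z^{n(x)}\le CR^{\Lambda(\lambda)+\epsilon}\qquad\text{whenever }R\ge1\text{ and }B_R(x)\not\subset D. \tag{11}
$$

The constant does not depend on the shape of $D$.

Take $x=0$. Let $F(r)\le z^r$ be the supremum of the left side over domains $D\subset B_r$. Let $\tilde n$ count the loops around $0$ that are not contained in $B_r$. The Markov property at the next loop gives, in any domain,

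$$
\mathbb E_D\,z^{n(0)}\le z\,F(r)\,\mathbb E_D\,z^{\tilde n}. \tag{12}
$$

Suppose that $D\subset B_{Mr}$. By (A), with $\mathbb P$-probability at least $c$, a loop in $B_{8Mr}$ surrounds $B_{Mr}$ and bounds a domain of the same color as $D$. Applying (C) inside the outermost such loop yields

$$
\mathbb E_D\,z^{\tilde n}\le C\,\mathbb E\,z^{Y(r/K,\,8Mr)+X(r/K,\,r)} .
$$

Use Hölder's inequality with an exponent close to one on the $Y$ term. Choose $K$ by (B), and then $M$ by Eq. (8). Equation (12) gives $F(Mr)\le M^{\Lambda+\epsilon}F(r)$ for all large $r$, so that $F(r)\le Cr^{\Lambda+\epsilon}$.

Finally, round $R$ up to an admissible scale. If $B_R\not\subset D$, every loop around $0$ meets $B_R$. With $r=KR$ we then have $\tilde n\le X(R,KR)$. Equation (12) and (B) prove Eq. (11).

We now convert depths into heights. Suppose the boundary height of $D$ is $0$ or $1$. The probabilities in Eq. (5) telescope, so a cluster at depth $n$ has height $m$ with probability at most

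$$
(m+1)\,e^{-\lambda(m-1)}z^n\qquad(\lambda\ge0). \tag{13}
$$

Here we used the exponential Markov inequality for a simple random walk.

Every cluster of depth at least two has its highest point just below a rung of the process. Inserting a rung multiplies the weight of a configuration by at most $2$ and raises any depth by at most $2$. The Mecke insertion formula for Poisson processes therefore gives

$$
\mathbb E_D\sum_{\text{clusters of depth }n\ge2}z^n\le2z^2\sum_k\int_{(k,t)\in D}\mathbb E_D\,z^{n(k,t)}\,dt . \tag{14}
$$

Fix $u>0$, and suppose that $D$ contains no box of radius $e^{(u+o(1))L}$. Choose $\lambda=\pi^2/u$, for which $\lambda-u\Lambda(\lambda)=\pi^2/(2u)$. A height above $L$ requires a cluster of height exactly $L+1$. Equations (11), (13) and (14) then give

$$
\mathbb P_D\big(h(x)=L\pm1\big)\le p,\qquad
\mathbb P_D\big(\max h>L\big)\le p\,|D|,\qquad
p=e^{-[\pi^2/(2u)-o(1)]L}, \tag{15}
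$$

where $|D|$ is the total length of the column segments in $D$.

### C. Branching construction of large intermediate spins

An upward step in Eq. (5) has probability at least $1/2$. We can therefore attach independent fair signs $\eta_\gamma$ to the loops so that the height increment across $\gamma$ is at least $\eta_\gamma$. Let $W_D(\gamma)$ be the sum of the signs of $\gamma$ and of the loops in $D$ that surround it, with $W_D(\partial D)=0$. The height just inside $\gamma$ is at least $W_D(\gamma)$.

Fix $\alpha,\epsilon>0$. Call a point $y$ *good* if some loop in $B_{8r}(y)$ surrounds $B_r(y)$, and the outermost such loop $\gamma_y$ satisfies $W_D(\gamma_y)\ge\alpha\ln M$. For large $M$, for $r\ge r_0(M)$ and for every $D\supset B_{Mr}(y)$, we claim that

$$
\mathbb P_D(y\text{ is good})\ge M^{-\pi^2\alpha^2/2-\epsilon}. \tag{16}
$$

Take $y=0$. Under $\mathbb P$, let $W$ be the sum of $Y=Y(8r,Mr)$ fair signs, so that $\mathbb Ee^{\lambda W}=\mathbb Ez^Y$. The Legendre transform of $\Lambda$ at $\alpha$ is $\pi^2\alpha^2/2$. Equation (8) and the Gärtner–Ellis theorem [21] give

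$$
\mathbb P(W\ge\alpha\ln M+2)\ge M^{-\pi^2\alpha^2/2-\epsilon/2}
$$

for large $M$ and then large $r$. Indeed, a failure would give a sequence $(M,r)$ along which the normalized log-moment generating functions converge to $\Lambda$ but the large-deviation lower bound is violated.

The $Y$ loops alternate in color. Apply (C) inside the outermost one with the color of $D$. It shows that the number of loops in $D$ around $B_{8r}$ stochastically dominates $\max(Y-2,0)$. These loops are determined by the rungs outside $B_{8r}$. Given them, $\gamma_0$ exists with probability at least $c$, by (A).

Removing two signs lowers a sum by at most two. Any additional signs have a nonnegative sum with probability at least $1/2$. For large $M$ the constant factors are absorbed in $M^{-\epsilon/2}$, which proves Eq. (16).

To iterate this step, let $\rho(R,m,t_0)$ be the infimum over domains $D\supset B_R$ of the probability of the following event: some loop $\gamma$, possibly $\partial D$, meets the slab $|t|\le t_0$ and has $W_D(\gamma)\ge m$. Note that $\rho(R,0,0)=1$.

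For $d=1,2$, choose $\alpha_d>0$ with

$$
\kappa_d=\tfrac12\pi^2\alpha_d^2-d\ge0 .
$$

In a domain $D\supset B_{2Mr}$, consider the points of $32r\mathbb Z^d\cap B_{Mr}$, where $\mathbb Z^1$ stands for $\mathbb Z\times\{0\}$. Let $Z$ be the number of these points that are good for $\alpha=\alpha_d$. For large $M$, we have $Z\le M^2$ and $\mathbb E_DZ\ge2M^{-\kappa_d-2\epsilon}$.

The loops $\gamma_y$ have disjoint interiors, which are conditionally independent. Since $1-(1-x)^Z\ge xZ/2$ for $0\le x\le M^{-2}$,

$$
\rho\big(2Mr,\ m+\alpha_d\ln M,\ t_0+(d-1)Mr\big)\ge M^{-\kappa_d-2\epsilon}\min\{\rho(r,m,t_0),M^{-2}\}. \tag{17}
$$

Now choose $u_1,u_2\ge0$ with $\alpha_1u_1+\alpha_2u_2=1$, and put $j_d=\lceil u_d(L+1)/\ln M\rceil$. Starting from $\rho(r_0,0,0)$, apply Eq. (17) first $j_2$ times with $d=2$ and then $j_1$ times with $d=1$. The final radius is $\xi=r_0(2M)^{j_1+j_2}$, and $t_0\le r_0(2M)^{j_2}$.

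Taking $M$ large and renaming $\epsilon$, we obtain for every $\epsilon>0$ and all large $L$

$$
\rho(\xi,L+1,t_0)\ge e^{-(u_1\kappa_1+u_2\kappa_2+\epsilon)L},\qquad
\xi\le e^{(u_1+u_2+\epsilon)L},\qquad t_0\le e^{(u_2+\epsilon)L}. \tag{18}
$$

If $u_2=0$, then $t_0=0$.

## V. Errors of the height-truncated Hamiltonians

It suffices to prove Theorem 1 along subsequences on which $\ln N/L\to\tau\in(0,\infty]$. Define $\tau_d=\pi/\sqrt{2d}$, so that $d\tau_d=\pi^2/(2\tau_d)$. Equation (4) becomes

$$
-\frac1L\ln\frac{\mathcal E_d}{N}\longrightarrow\frac{\pi^2}{2\min(\tau,\tau_d)} . \tag{19}
$$

### A. Upper bounds

Suppose first that $\tau<\tau_d$. Equation (15) applies to the whole strip with $u=\tau$, uniformly in $T$. Since $\tau<\tau_1$, we have $Np\to0$, and a union bound gives $\mathcal E_1\le2Np$.

For the energy, the trial state $\Pi_L\psi$ gives

$$
\mathcal E_2\le\frac{\sum_k\langle\psi|\Pi_Le_k(1-\Pi_L)|\psi\rangle}{2\|\Pi_L\psi\|^2}\le Np . \tag{20}
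$$

Indeed, the $k$th term pairs paths with $h_k=L-1$ and $h_k=L+1$ through matrix elements of size at most one. It is at most $p$ by the Cauchy–Schwarz inequality. These are the upper bounds required by Eq. (19).

Suppose now that $\tau\ge\tau_d$. Fix $u<\tau_d$ and choose $\xi$ within a factor of two of $e^{uL}$. Then $\xi/N\to0$, and the bound $p$ of Eq. (15) satisfies $p\xi^d\to0$. The constrained set is the line $t=0$ for $d=1$ and the whole rectangle for $d=2$. Its size is $\Omega=N$ or $\Omega=2NT$, respectively.

Cover this set by at most $C\Omega/\xi^d$ boxes $B_\xi(v)$. Require a black circuit around each of them inside $B_{2\xi}(v)$, counting the exterior of the rectangle as black. By monotonicity and the FKG inequality, this event has probability at least $e^{-C\Omega/\xi^d}$.

Loops cannot cross the circuits. With at least this probability, therefore, every outermost loop that meets the constrained set fits in a box of radius $2\xi$.

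Condition on a family of outermost loops with this property. Their interiors are independent and have boundary height one. Let $\Omega_i\le(4\xi)^d$ be the size of the constrained set inside the $i$th loop. By Eq. (15), the cutoff is respected with conditional probability at least

$$
\prod_i(1-p\,\Omega_i)\ge e^{-2p\Omega}.
$$

Equations (6) and (7) give $\mathcal E_d\le CN(\xi^{-d}+p)\le CNe^{-duL}$. Letting $u\uparrow\tau_d$ completes the upper bound.

### B. Lower bounds

Fix $0<u<\min(\tau,\tau_d)$. Use Eq. (18) with $u_d=u$, $\alpha_d=1/u$ and $u_{3-d}=0$, and abbreviate its left side by $\rho$. For small $\epsilon$ we have $\xi/N\to0$. Place at least $c\Omega/\xi^d$ boxes of radius $8\xi$, with disjoint closures, in the rectangle. For $d=1$, center them on $t=0$.

In each box, ask for a loop around the concentric box of radius $\xi$. Ask also that the interior of the outermost such loop realize the event defining $\rho$. This event depends only on the loops in the box and their signs. By (A), it has probability at least $c\rho$, even conditionally on the events in the other boxes.

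Any one of these events forces a height above $L$ in the constrained set. The cutoff is therefore respected with probability at most

$$
\exp(-c\rho\,\Omega/\xi^d). \tag{21}
$$

Since $u\kappa_d+du=\pi^2/(2u)$, it follows that

$$
\mathcal E_d\ge cN\rho\,\xi^{-d}\ge cNe^{-[\pi^2/(2u)+3\epsilon]L}.
$$

Letting $\epsilon\downarrow0$ and $u\uparrow\min(\tau,\tau_d)$ proves Eq. (19).

### C. Ground-state fidelity

Appendix B shows that the gap of $H$ in the singlet sector is at least $c/N$. Hence

$$
1-|\langle\psi|\psi_L\rangle|^2\le CN\mathcal E_2 . \tag{22}
$$

For $\nu>1/\pi$, Theorem 1 makes the right side $N^{2-2\pi^2\nu^2+o(1)}$.

For $\nu<1/\pi$ we have $\tau>\tau_2$. We show that imposing the cutoff on $\psi$ for a short time costs much more than the energy shift accounts for.

Choose $\alpha_d=1/\tau_d$, so that $\kappa_1=\kappa_2=0$. Set $u_1=\delta\tau_1$ and $u_2=(1-\delta)\tau_2$, with $\delta>0$ so small that

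$$
u_1+u_2=\tau_2\big[1+(\sqrt2-1)\delta\big]<\tau .
$$

Place the boxes of Sec. V B along $t=0$. The resulting high clusters meet the slab $|t|\le t_0$, so the left side of Eq. (7) is at most $e^{-c\rho N/\xi}$. We also know that $\mathcal E_2=Ne^{-(2\tau_2+o(1))L}$. Equations (7) and (18) give

$$
\begin{aligned}
-\ln|\langle\psi|\psi_L\rangle|^2&\ge c\rho N/\xi-4t_0\mathcal E_2\\
&\ge cNe^{-(\tau_2[1+(\sqrt2-1)\delta]+2\epsilon)L}-4Ne^{-(\tau_2[1+\delta]-2\epsilon)L}.
\end{aligned} \tag{23}
$$

For small $\epsilon$ the first term diverges. It dominates the second because $\sqrt2-1<1$. This proves Theorem 2 for the height truncation.

## VI. Errors of the band-truncated Hamiltonians

The extra term in Eq. (3) attracts paths to the cutoff, and at small $S$ it can push the energy below $E$. We show that at large $S$ it gains less energy than raising the cutoff by one level, up to a negligible remainder.

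In this section, brackets denote expectations in $\tilde\psi_L$, and $w_k=\langle Q_k\rangle$. We prove that for every $A>0$, all $L\ge L_0(A)$ and all $N$,

$$
E_{L+1}+\frac1{8L}\sum_kw_k-Ne^{-AL}\le\tilde E_L\le E_L . \tag{24}
$$

The right inequality follows from $Q_k\ge0$.

### A. Trial state above the cutoff

Define an isometry $U$ into the range of $\Pi_{L+1}$ as follows. At the center of every pattern $(L,L-1,L)$, replace $|L-1\rangle$ by $\cos\theta\,|L-1\rangle+\sin\theta\,|L+1\rangle$, with $\theta=2/L$. The centers all have the same parity, and their neighbors act only as controls.

If $j$ has the parity of the centers, $U$ affects the expectation of $e_j$ only when both neighbors of $j$ have height $L$. By Eq. (2), the gain for large $L$ is

$$
\frac{(\sqrt L\cos\theta+\sqrt{L+2}\sin\theta)^2-L}{L+1}\,w_j\ge\theta w_j .
$$

If $j$ has the other parity, all amplitudes and matrix elements are nonnegative. We obtain a lower bound by keeping only the terms in which the sites $j\pm1$ are not raised. Each matrix element between paths $h$ and $h'$ is then multiplied by $\cos^m\theta\ge1-m\theta^2/2$, where $m$ counts the patterns centered at $j\pm1$ in the two paths. The loss is at most $\theta^2\langle(Q_{j-1}+Q_{j+1})e_j\rangle$.

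Put $\omega_k=\langle Q_k(\tilde H_L-\tilde E_L)Q_k\rangle$. The eigenvalue equation gives $\langle Q_kV(1-Q_k)\rangle=2\omega_k$. Using positivity again, and $\|e_j\|\le2$, we find

$$
\langle Q_k(e_{k-1}+e_{k+1})\rangle\le4w_k+2\omega_k .
$$

The variational principle for $U\tilde\psi_L$ now yields

$$
E_{L+1}\le\tilde E_L+\sum_k\left[\left(\frac1{2L}-\frac\theta2+2\theta^2\right)w_k+\theta^2\omega_k\right]. \tag{25}
$$

### B. Energy cost of touching the cutoff

We bound $\omega_k$ with Araki's analyticity argument for one-dimensional systems [22]. Up to a constant, $\tilde H_L$ is a sum of terms $b_j$ of norm at most $2$. The term $b_j$ commutes with $b_k$ and $Q_k$ whenever $|j-k|\ge2$.

The indices in a nonzero nested commutator with $Q_k$ therefore fill an interval. At each step there are two ways to enlarge this interval. If it is enlarged $i$ times in total, there are at most $i+1$ choices at every other step. Hence, for $\beta>0$,

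$$
\|e^{\beta\tilde H_L}Q_ke^{-\beta\tilde H_L}\|\le\sum_m\frac{(4\beta)^m}{m!}\sum_{i=0}^m\binom mi2^i(i+1)^{m-i}=e^{4\beta+8\beta e^{4\beta}}=:C_\beta .
$$

This constant is independent of $L$ and $N$.

If $w_k=0$, then $\omega_k=0$. Otherwise, Jensen's inequality for the spectral measure of $Q_k\tilde\psi_L$ gives $w_ke^{2\beta\omega_k/w_k}\le C_\beta^2$. Using $x\ln(y/x)\le y$ with $y=C_\beta^2e^{-AL}$, we obtain

$$
\omega_k\le\frac{w_k}{2\beta}\ln\frac{C_\beta^2}{w_k}\le\frac{ALw_k+C_\beta^2e^{-AL}}{2\beta}.
$$

Choose $\beta=8A$. The coefficient of $w_k$ in Eq. (25) is then at most $-1/(4L)+8/L^2$, which is at most $-1/(8L)$ for $L\ge64$. The remainder is at most $Ne^{-AL}$ for large $L$. This proves Eq. (24).

Take $A$ larger than the limit in Eq. (19). Both $E_L-E$ and $E_{L+1}-E$ obey Eq. (19), so Eq. (24) shows that $\tilde E_L-E$ does too. This completes Theorem 1.

Equations (3) and (24) also give $\langle H\rangle-E\le5\mathcal E_2+4Ne^{-AL}$. The gap argument of Eq. (22) therefore applies to $\tilde\psi_L$, which completes Theorem 2.

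## VII. Conclusions

The convergence observed in Ref. [4] is exponential in the cutoff, with rate exactly $2\pi$ for the energy per site. An accuracy $\varepsilon$ per site on long chains requires $S=(1+o(1))\ln(1/\varepsilon)/(2\pi)$, and this cutoff suffices. Each height register has at most $\lfloor S\rfloor+1$ levels, so $\log_2\ln(1/\varepsilon)+O(1)$ qubits per site are enough, independently of $N$. The sparser band truncation has the same rate.

The wave function is more demanding. At a fixed cutoff, the best attainable fidelity decays exponentially with $N$. For $1/(\sqrt2\,\pi)<\nu<1/\pi$, the total energy error vanishes and the truncated subspace contains almost all of $\psi$, yet $\psi_L$ becomes orthogonal to $\psi$. Convergence of the energy and of the discarded weight thus does not certify the prepared state.

These results are asymptotic. The $o(1)$ terms are not explicit, so they give no numerical guarantee at $S\le2$. We have treated only the singlet sector of the uniform nearest-neighbor chain. The fidelity of $\tilde\psi_L$ between the last two thresholds and the running time of the adiabatic schedules of Ref. [4] are not determined here.

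## Appendix A: Gaussian fluctuations of the block magnetization

We prove Eq. (9). Define $g_k$, up to a constant, by $g_k-g_{k-1}=2s^z_k$, and set

$$
O=\sum_kg_k\,(\mu_r-\mu_{Mr})(k,0)=\sum_jf_js_j^z .
$$

The coefficients are supported on at most $2Mr$ sites. They satisfy $|f_j|\le2$ and $|f_{j+1}-f_j|\le2/r$. We study $O$ in the ground state of an even ring whose length tends to infinity.

*Relation to loops.* Expanding in the $s^z$ basis produces the loop model of Sec. III on a cylinder. Each loop carries an independent fair sign $\eta_\gamma$, and $2s_j^z=(-1)^j\eta_\gamma$ along it [10]. The cylinder graph is planar, so this is again a random-cluster measure. It converges locally to $\mathbb P$, in which all loops are bounded.

Along $t=0$, a given loop is entered at sites of one parity and left at sites of the other. After absorbing a deterministic sign in each $\eta_\gamma$, we have

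$$
O=\sum_\gamma\eta_\gamma\,(\mu_r-\mu_{Mr})(\operatorname{int}\gamma).
$$

Thus $\langle e^{\lambda O}\rangle$ tends to $\mathbb E\,G_\lambda(r,Mr)$ as the ring grows.

*Gaussian limit.* Up to signs in the $s^z$ basis, the ring ground state is the Perron eigenvector of the zero-magnetization six-vertex transfer matrix with weights $(1,1,2)$ [23]. The function $g$ therefore has the law of the six-vertex height along a lattice line.

We use the following case of Ref. [13, Theorem 2.8 and Definition 2.7(ii)].

> Let $\varphi$ be a compactly supported signed measure with zero mass and finite logarithmic energy. In the full-plane six-vertex model with weights $(1,1,2)$ and unit height steps, the integral of the rescaled height against $\varphi$ converges in law to a centered Gaussian of variance $-\pi^{-2}\iint\ln|x-y|\,d\varphi(x)\,d\varphi(y)$.

Take $\varphi$ to be the difference of the uniform probability measures on the segments $[1,2]$ and $[M,2M]$. As $r\to\infty$, the variable $O$ converges in law to a Gaussian of variance $\pi^{-2}[\ln M+O(1)]$.

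*Exponential moments.* It remains to bound $\langle e^{\lambda O}\rangle$, for every $\lambda$, uniformly in $r$ and in the ring length. Constants may depend on $M$ and $\lambda$. Here $H$, $E$ and $\psi$ refer to the ring.

Gaussian domination [24] states that for all real $b_j$,

$$
H+\sum_jb_j(s_j^z+s^z_{j+1})+\frac12\sum_jb_j^2\ge E .
$$

Choosing $b_j=-f_j/(2r)$ and using $\sum_j|f_{j+1}-f_j|\le4$ gives the operator inequality $O\le r(H-E)+C$.

Let $\phi_t$ be the normalized vector proportional to $e^{tO}\psi$. It is an eigenvector of $e^{tO}He^{-tO}$ with eigenvalue $E$. The Hermitian part of this operator is

$$
H+\sum_j\big[\cosh\big(t(f_{j+1}-f_j)\big)-1\big](s_j^xs_{j+1}^x+s_j^ys_{j+1}^y).
$$

It follows that $\langle\phi_t|H-E|\phi_t\rangle\le C/r$ for bounded $t$. Therefore

$$
\frac{d}{dt}\ln\langle e^{2tO}\rangle=2\langle\phi_t|O|\phi_t\rangle\le C .
$$

Integration in $t$ and spin-flip symmetry bound all exponential moments. They consequently converge to their Gaussian values, which proves Eq. (9).

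## Appendix B: Gap in the singlet sector

We adapt the standard derivation of mixing from crossing estimates [25]. Let $\psi'$ be a normalized real first excited singlet of the open chain, with energy $E'$. Define $\Phi(h)=\psi'(h)/\psi(h)$. In the limit $T\to\infty$,

$$
\operatorname{Cov}\big(\Phi(h(0)),\Phi(h(3t))\big)=e^{-6t(E'-E)} . \tag{B1}
$$

Apply the circuit estimate on a scale comparable to and larger than $N$, counting the exterior of the strip as black. A time window of length $CN$ then contains a black crossing between the two sides with probability at least $c$, whatever the rungs outside it. For large $t$, a window of length $t$ lacks such a crossing with conditional probability at most $e^{-ct/N}$.

These crossings belong to the outer cluster and have height zero. Suppose they occur in each of $[-t,0]$, $[0,t]$, $[2t,3t]$ and $[3t,4t]$. Given the rungs, $h(0)$ and $h(3t)$ are then independent. Their conditional laws depend only on the rungs in $[-t,t]$ and $[2t,4t]$, respectively.

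It remains to decouple these two sets of rungs. Condition on the configuration after time $2t$, and couple the resulting measure monotonically with the one that is entirely black after $2t$. Reveal first the white clusters of the former that reach time $2t$. If they do not reach time $t$, the unexplored regions have the same boundary conditions, and the two configurations can be chosen equal before $t$. A black crossing in $[t,2t]$ ensures this, so the coupling fails with probability at most $e^{-ct/N}$.

The covariance in Eq. (B1) is thus at most $C\|\Phi\|_\infty^2e^{-ct/N}$. Letting $t\to\infty$ at fixed $N$ gives $E'-E\ge c/N$.
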